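# SHARP BOUNDS ON POINCARÉ AND LOG-SOBOLEV CONSTANTS FOR DECOMPOSABLE MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Jerrum, Son, Tetali and Vigoda bounded the Poincaré and log-Sobolev constants of a reversible Markov chain in terms of those of its projection and restriction chains and an escape probability $\gamma$. We find the best possible bound of this kind for the Poincaré constant: it is the smaller root of a quadratic. Our main result is that the corresponding root, that of $t^2-(\gamma+\alpha_{\min})t+\bar\alpha\alpha_{\min}$, is a log-Sobolev constant whenever $4\bar\alpha\le2\gamma+\alpha_{\min}$. This covers every decomposition into six or more blocks, and equality holds on a family of weighted cycles. With two blocks the formula can fail, and we give an asymptotically sharp replacement as $\bar\alpha/\gamma\to1$. We also show that no theorem of the same form holds for the modified log-Sobolev constant, and we provide a substitute.

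**1. The setting.** A standard way to analyze a large Markov chain is to cut its state space into blocks. One studies the motion inside each block (the restriction chains) and the motion among blocks (the projection chain), and then reassembles the estimates with a decomposition theorem. When this is done recursively, any factor lost in the theorem is lost at every level. Its constants therefore turn into exponents, and it is worth knowing them exactly.

The method goes back to Caracciolo, Pelissetto and Sokal (see the appendix of [10]), Madras and Randall [10] and Martin and Randall [11]. Jerrum, Son, Tetali and Vigoda [8] introduced the maximum probability of leaving a block in one step, and used it to bound both the Poincaré and the log-Sobolev constant. Miracle, Streib and Streib [12] sharpened the Poincaré bound. We know of no later improvement of the log-Sobolev bound in the same generality. Other results use more information about the chain. Hermon and Salez [7] treat the Poincaré, log-Sobolev and modified log-Sobolev constants when the transitions between blocks support couplings. This requires every state to have a transition into each block adjacent to its own, which we do not assume. Alev, Frishberg, Sarantis and Tetali [1] combine decomposition with transport flows.

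We keep the hypotheses of [8] and ask for the best conclusion. For the Poincaré constant a short argument gives the answer for all values of the parameters. Most of our work concerns the log-Sobolev constant, where the natural guess is that the same formula holds after the usual rescaling by 2. We prove this guess under a condition that is automatic with six or more blocks, and we disprove it for two blocks. The resulting bound is lossless in a recursive analysis of the cycle.

The splitting of variance, entropy and Dirichlet form along the partition is as in [8]. The quadratic that appears is the classical eigenvalue equation for a weighted sum of two orthogonal projections, and related quadratics occur in two-scale criteria for diffusions [6, 9]. The new step is to compare a test function with a suitable power of its block averages, one transition at a time. The error in this comparison is exactly the quantity controlled by Beckner's inequality [2].

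One question is left open. Our log-Sobolev bound is attained when the ratio of the projection constant to the escape probability is $\sin^2(\pi/m)$ with $m\ge4$, and our bounds are asymptotically optimal at both ends of the range of this ratio. We do not determine the exact optimum at other ratios.

**2. Poincaré constant via decomposition.** Let $P$ be an irreducible Markov chain on a finite set $\Omega$, reversible with respect to $\pi$, and write $w(x,y):=\pi(x)P(x,y)$. Only the off-diagonal entries of $P$ matter, and we allow them to be arbitrary nonnegative rates. All our bounds are homogeneous of degree one in the rates, and claims of optimality refer to this scale-free setting. Each example becomes a discrete-time chain once its rates are scaled down.

Partition $\Omega$ into blocks $\Omega_0,\dots,\Omega_{m-1}$ with $m\ge2$. Put $\bar\pi(i):=\pi(\Omega_i)$ and $\pi_i:=\pi(\,\cdot\mid\Omega_i)$. The *restriction* chain on $\Omega_i$ keeps the rates $P(x,y)$ with $x,y\in\Omega_i$, and is reversible for $\pi_i$. The *projection* chain has rates
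$$\overline P(i,j):=\sum_{x\in\Omega_i,\;y\in\Omega_j}\pi_i(x)P(x,y),$$
and is reversible for $\bar\pi$. Throughout, $\gamma$ is a number such that
$$\sum_{y\notin\Omega_i}P(x,y)\le\gamma\qquad\text{for all }i\text{ and all }x\in\Omega_i. \tag{1}$$

The Dirichlet form is
$$\mathcal E_\pi(f,g):=\tfrac12\sum_{x,y}w(x,y)(f(x)-f(y))(g(x)-g(y)).$$
A *Poincaré constant* is any $\lambda>0$ such that $\mathcal E_\pi(f,f)\ge\lambda\operatorname{Var}_\pi f$ for all $f$. The subscripts $\bar\pi$ and $\pi_i$ refer to the projection and restriction chains. We identify functions of the block index with functions on $\Omega$ that are constant on blocks, and we take norms with respect to $\pi$.

Let $\partial$ be the set of unordered pairs of states lying in different blocks. Then
$$\mathcal E_\pi(f,f)=\sum_i\bar\pi(i)\mathcal E_{\pi_i}(f,f)+\mathcal C(f),\qquad \mathcal C(f):=\sum_{\{x,y\}\in\partial}w(x,y)(f(x)-f(y))^2, \tag{2}$$
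and $\mathcal C(g)=\mathcal E_{\bar\pi}(g,g)$ when $g$ is constant on blocks. By (1), every $h\ge0$ satisfies
$$\sum_{\{x,y\}\in\partial}w(x,y)(h(x)+h(y))\le\gamma\,\mathrm E_\pi h. \tag{3}$$
In particular $\mathcal C(f)\le2\gamma\|f\|_2^2$ for all $f$, so every Poincaré constant of the projection chain is at most $2\gamma$.

For $0<a\le\Gamma$ and $b>0$, let $R(a,b;\Gamma)$ be the smaller root of $t^2-(\Gamma+b)t+ab$, that is,
$$R(a,b;\Gamma):=\frac{2ab}{\Gamma+b+\sqrt{(\Gamma+b)^2-4ab}}.$$
The quadratic is positive at $0$ and nonpositive at $a$ and at $b$. It follows that
$$\frac{ab}{\Gamma+b}\le R(a,b;\Gamma)\le\min\{a,b\}, \tag{4}$$
with equality on the right when $a=\Gamma$. It also follows that
$$t(\Gamma+b-t)\le ab\qquad\text{for }0<t\le R(a,b;\Gamma). \tag{5}$$

THEOREM 1. *Let $\bar\lambda$ be a Poincaré constant for the projection chain, and let $\lambda_{\min}$ be one for every restriction chain. Then*
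$$\lambda:=R(\bar\lambda,\lambda_{\min};2\gamma)$$
*is a Poincaré constant for the original chain. For no values of $0<\bar\lambda\le2\gamma$ and $\lambda_{\min}>0$ can this constant be increased.*

PROOF. Optimality is shown in Section 4.1. For the bound, fix $0<t<\lambda$ and put $\theta:=\lambda_{\min}-t>0$ and $\kappa:=t/\lambda_{\min}$. By (5), $\kappa(2\gamma+\theta)\le\bar\lambda$. We use the following form of Cauchy–Schwarz:
$$u^2+\tau v^2\ge\frac{\tau}{1+\tau}(u+v)^2\qquad(\tau>0). \tag{6}$$

Let $\mathrm E_\pi f=0$. Write $F(i):=\mathrm E_{\pi_i}f$ and $V:=\sum_i\bar\pi(i)\operatorname{Var}_{\pi_i}f$, so that $\operatorname{Var}_\pi f=V+\|F\|_2^2$. We compare $f$ with the dilated average $g:=F/(1-\kappa)$. Since $\sqrt{\mathcal C}$ is a seminorm, (6) gives
$$\mathcal C(f)+\theta\|f-g\|_2^2\ \ge\ \mathcal C(f)+\frac{\theta}{2\gamma}\mathcal C(g-f)\ \ge\ \frac{\theta}{2\gamma+\theta}\,\mathcal C(g)\ \ge\ \theta\kappa\|g\|_2^2,$$
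where the last step is the Poincaré inequality for the projection chain. By orthogonality, $\|f-g\|_2^2=V+\kappa^2\|g\|_2^2$. Hence
$$\mathcal C(f)+\theta V\ge\theta\kappa(1-\kappa)\|g\|_2^2=t\|F\|_2^2.$$
By (2) and the Poincaré inequalities for the restriction chains,
$$\mathcal E_\pi(f,f)\ge\mathcal C(f)+\theta V+tV\ge t\operatorname{Var}_\pi f.$$
Now let $t\uparrow\lambda$. $\square$

The constant in [8, Theorem 1] is $\min\{\bar\lambda/3,\ \bar\lambda\lambda_{\min}/(3\gamma+\bar\lambda)\}$. In a recursion where $\lambda_{\min}$ is the smallest parameter, it loses a factor $1+3\gamma/\bar\lambda$ per level. By (4), Theorem 1 loses $(2\gamma+\lambda_{\min})/\bar\lambda$ at most.

The proof remains valid with $2\gamma$ replaced by any $\Lambda$ such that $\mathcal C(f)\le\Lambda\|f\|_2^2$ for all $f$. The bound of [12, Theorem 1 of the arXiv version] involves a Rayleigh quotient of $\mathcal C$. When that quotient is estimated by $\Lambda$, as in their comparison with [8], their bound becomes $R(\bar\lambda,\lambda_{\min};\Lambda+\bar\lambda)$. Theorem 1 removes the extra $\bar\lambda$.

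**3. Log-Sobolev constant via decomposition.** Let $\mathcal L_\pi(f):=\mathrm E_\pi[f^2\ln(f^2/\mathrm E_\pi f^2)]$. A *log-Sobolev constant* is any $\alpha>0$ such that $\mathcal E_\pi(f,f)\ge\alpha\mathcal L_\pi(f)$ for all $f$. We use three facts about reversible chains from Diaconis and Saloff-Coste [4, Lemma 3.1 and Theorems 3.5 and A.2].

- **(F1)** If $\alpha$ is a log-Sobolev constant, then $2\alpha$ is a Poincaré constant.
- **(F2)** If $\alpha$ is a log-Sobolev constant, then the continuous-time semigroup satisfies $\|H_Tg\|_2\le\|g\|_p$ for $p=1+e^{-4\alpha T}$. This is hypercontractivity, in dual form.
- **(F3)** The two-state chain with rates $u$ and $v$ has optimal log-Sobolev constant $(u-v)/(\ln u-\ln v)$, read as $u$ when $u=v$.

By (F1), any log-Sobolev constant $\bar\alpha$ of the projection chain satisfies $\bar\alpha\le\gamma$.

THEOREM 2. *Let $\bar\alpha$ be a log-Sobolev constant for the projection chain, and let $\alpha_{\min}$ be one for every restriction chain. Then*
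$$\alpha:=\min\Bigl\{R(\bar\alpha,\alpha_{\min};\gamma),\ \frac{\alpha_{\min}}2\Bigr\}$$
*is a log-Sobolev constant for the original chain. The minimum equals $R(\bar\alpha,\alpha_{\min};\gamma)$ exactly when $4\bar\alpha\le2\gamma+\alpha_{\min}$. If $\bar\alpha/\gamma=\sin^2(\pi/m)$ for an integer $m\ge4$, the constant cannot be increased for any value of $\alpha_{\min}$.*

PROOF. The second assertion follows by evaluating the quadratic at $\alpha_{\min}/2$, and the third is shown in Section 4.2.

For the first, put $U(i):=\mathrm E_{\pi_i}f^2$ and split the entropy into its parts within and between blocks:
$$\mathcal L_\pi(f)=W+B,\qquad W:=\sum_i\bar\pi(i)\mathcal L_{\pi_i}(f),\qquad B:=\mathcal L_{\bar\pi}(\sqrt U).$$
We show that, for every $b>0$ and $t=\min\{R(\bar\alpha,b;\gamma),b/2\}$,
$$\mathcal C(f)+bW\ge t\,\mathcal L_\pi(f). \tag{7}$$
Taking $b=\alpha_{\min}$ and using (2) then proves the theorem. Since $\mathcal C(|f|)\le\mathcal C(f)$, we may assume by continuity and scaling that $f>0$ and $\mathrm E_\pi f^2=1$.

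We begin with a reduction that is valid for any $0<t<b$. Put
$$\theta:=b-t,\qquad n:=b/\theta,\qquad \tau:=\theta/\gamma,\qquad g:=U^{n/2}.$$
In this notation (7) reads $\mathcal C(f)+\theta W-tB\ge0$. We measure the distance from $f$ to $g$ using
$$\varphi(s,r):=s^2\ln(s^2/r^2)-s^2+r^2\ \ge0\qquad(s,r>0).$$
We have $\mathrm E_\pi[f^2\ln(f^2/U)]=W$, $\mathrm E_\pi[f^2\ln U]=B$ and $\theta(n-1)=t$. Therefore
$$\theta\,\mathrm E_\pi\varphi(f,g)=\theta W-tB+\theta(\mathrm E_\pi U^n-1). \tag{8}$$
Applying (3) to $h=\varphi(f,g)$ gives $\mathcal C(f)+\theta\,\mathrm E_\pi\varphi(f,g)\ge S$, where
$$S:=\sum_{\{x,y\}\in\partial}w(x,y)\Bigl[(f(x)-f(y))^2+\tau\varphi(f(x),g(x))+\tau\varphi(f(y),g(y))\Bigr].$$
In view of (8), inequality (7) follows once we show that
$$S\ge\theta(\mathrm E_\pi U^n-1). \tag{9}$$

We need two inequalities, both proved in Section 3.1. The first concerns a single transition: for all $s,s',r,r'>0$,
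$$|r-r'|\le|s-s'|+\sqrt{\varphi(s,r)+\varphi(s',r')}. \tag{10}$$
The second is Beckner's inequality for the projection chain: for $1\le p<2$,
$$\|g\|_2^2-\|g\|_p^2\le\frac{2-p}{2\bar\alpha}\,\mathcal E_{\bar\pi}(g,g). \tag{11}$$

Now take $t=\min\{R(\bar\alpha,b;\gamma),b/2\}$ and $p:=2/n$. Then $1\le p<2$, $(2-p)/2=t/b$ and $\|g\|_p=1$. By (10) and (6), each bracket in $S$ is at least $\frac{\tau}{1+\tau}(g(x)-g(y))^2$. Using (5) and then (11), we obtain
$$S\ \ge\ \frac{\theta}{\gamma+\theta}\,\mathcal E_{\bar\pi}(g,g)\ \ge\ \frac{\theta t}{\bar\alpha b}\,\mathcal E_{\bar\pi}(g,g)\ \ge\ \theta(\|g\|_2^2-1).$$
This is (9). $\square$

The constant in [8, Theorem 4] is $\min\{\bar\alpha/3,\ \bar\alpha\alpha_{\min}/(3\gamma+\bar\alpha)\}$, which is at most $\bar\alpha\alpha_{\min}/(3\max\{\gamma,\alpha_{\min}\})$. By (4), Theorem 2 always improves it by a factor of at least $3/2$. For most decompositions the second term in our minimum plays no role.

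COROLLARY 3. *Suppose some block has stationary probability at most $1/6$, as happens whenever $m\ge6$. Then Theorem 2 holds with $\alpha:=R(\bar\alpha,\alpha_{\min};\gamma)$. In particular,*
$$\frac1\alpha\le\frac1{\bar\alpha}+\frac{\gamma}{\bar\alpha\,\alpha_{\min}}.$$

PROOF. Let $\bar\pi(i)\le1/6$ and $r:=\bar\pi(i)/(1-\bar\pi(i))\le1/5$. Restrict the log-Sobolev inequality of the projection chain to functions that are constant off $i$. This gives the inequality for a two-state chain with rates $u$ and $ru$, where $u\le\gamma$. By (F3),
$$\bar\alpha\le\gamma\int_0^1r^v\,dv\le\frac{4\gamma}{5\ln5}<\frac\gamma2.$$
So $4\bar\alpha\le2\gamma+\alpha_{\min}$. The last claim follows from (4). $\square$

Section 4.1 shows that Corollary 3 can fail with two blocks, when $\bar\alpha$ is close to $\gamma$. In that regime Theorem 2 may lose a factor 2. The next result recovers the factor at the correct rate, which turns out to be logarithmic.

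THEOREM 4. *In the setting of Theorem 2, suppose $\bar\alpha=(1-\delta)\gamma$ with $0<\delta\le1/16$. Then*
$$\Bigl(1-\frac1{\log_2(1/(4\delta))}\Bigr)\min\{\gamma,\alpha_{\min}\}$$
*is a log-Sobolev constant for the original chain. For $\alpha_{\min}\le\gamma$, the relative loss $(1+o(1))/\log_2(1/\delta)$ as $\delta\to0$ is best possible.*

PROOF. Optimality is shown in Section 4.1. For the bound, we first show that there are only two blocks. By (F1), applied to the indicator of a block, $2\bar\alpha(1-\bar\pi(i))\le\gamma$. Hence
$$\bar\pi(i)\ge\varepsilon:=\frac{1-2\delta}{2(1-\delta)}>\frac13\qquad\text{for all }i,$$
and so $m=2$. Put $c:=\bar\pi(0)\overline P(0,1)/\gamma$ and $\ell_i:=\bar\pi(i)-c\ge0$. The same application of (F1) gives
$$c\ge2(1-\delta)\bar\pi(0)\bar\pi(1)\ge2(1-\delta)\varepsilon(1-\varepsilon)=\varepsilon. \tag{12}$$

Let $n:=\log_2(1/(4\delta))\ge2$, $b:=\min\{\gamma,\alpha_{\min}\}$ and $t:=(1-1/n)b$. These choices agree with the notation of the previous proof, so it suffices to establish (9). Note that $q:=\tau/(1+\tau)\le1/(n+1)$.

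In place of (10) we use a bound involving the power mean $M_q(u,v):=((u^q+v^q)/2)^{1/q}$, also proved in Section 3.1:
$$(s-s')^2+\tau\varphi(s,r)+\tau\varphi(s',r')\ge\tau\bigl[r^2+r'^2-2M_q(r^2,r'^2)\bigr]. \tag{13}$$
Power means increase with the exponent. So with $M:=M_{1/(n+1)}(U(0)^n,U(1)^n)$ we get $S\ge\theta c\,[U(0)^n+U(1)^n-2M]$. Since $\mathrm E_\pi U=1$, inequality (9) follows from
$$\ell_0U(0)^n+\ell_1U(1)^n+2cM\le\bigl(\bar\pi(0)U(0)+\bar\pi(1)U(1)\bigr)^n. \tag{14}$$

Both sides of (14) are homogeneous of degree $n$, so we may take $U(0)=1+z$ and $U(1)=1-z$ with $|z|<1$. By Bernoulli's inequality the right side is at least $1+n(\ell_0-\ell_1)z$. For the left side, Taylor's formula and $n\ge2$ give
$$(1\pm z)^n-1\mp nz=z^2\,n(n-1)\int_0^1(1-v)(1\pm vz)^{n-2}\,dv\le(2^n-1-n)z^2.$$
Put $\sigma:=n/(n+1)\ge2/3$. The binomial coefficients $\binom{\sigma}{2k}$ with $k\ge1$ are negative, so
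$$M=\Bigl(\frac{(1+z)^\sigma+(1-z)^\sigma}2\Bigr)^{n+1}\le\Bigl(1-\frac{\sigma(1-\sigma)z^2}2\Bigr)^{n+1}\le e^{-z^2/3}\le1-\frac{z^2}4.$$
As $\ell_0+\ell_1=1-2c$, inequality (14) holds provided $(1-2c)(2^n-1-n)\le c/2$. This last condition follows from (12):
$$(1-2c)(2^n-1-n)\le\frac{\delta}{1-\delta}\Bigl(\frac1{4\delta}-3\Bigr)\le\frac\varepsilon2\le\frac c2.\qquad\square$$

Finally, a *modified log-Sobolev constant* is any $\rho>0$ such that $\mathcal E_\pi(u,\ln u)\ge\rho\,\mathcal L_\pi(\sqrt u)$ for all $u>0$. One might expect a version of Theorem 2 with modified constants throughout. Section 4.3 shows that there is none, even up to a constant factor. The obstruction lies in the projection chain only.

COROLLARY 5. *Let $\bar\alpha$ be a log-Sobolev constant for the projection chain, and let $\rho_{\min}$ be a modified log-Sobolev constant for every restriction chain. Then $\min\{R(4\bar\alpha,\rho_{\min};4\gamma),\ \rho_{\min}/2\}$ is a modified log-Sobolev constant for the original chain.*

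PROOF. Put $f=\sqrt u$. Applying $(u-v)(\ln u-\ln v)\ge4(\sqrt u-\sqrt v)^2$ to the pairs in $\partial$ gives $\mathcal E_\pi(u,\ln u)\ge4\mathcal C(f)+\rho_{\min}W$. Now use (7) with $b=\rho_{\min}/4$. $\square$

3.1. *Addendum: proofs of three inequalities.*

PROOF OF INEQUALITY (10). By symmetry we may assume $r\ge r'$. The function $\varphi(\cdot,r)$ decreases on $(0,r]$ and increases on $[r,\infty)$. So moving $s$ and $s'$ to the nearest points of $[r',r]$ increases none of $|s-s'|$, $\varphi(s,r)$ and $\varphi(s',r')$. If now $s<s'$, the same is true of replacing $s$ by $s'$. We may therefore assume $r'\le s'\le s\le r$. Put $d:=s-s'$.

For $z:=r/s\ge1$ we have
$$(\partial_s+\partial_r)\varphi(s,r)=2s\,(z-1/z-2\ln z)\ge0.$$
Translating both arguments down by $d$ thus gives $\varphi(s,r)\ge\varphi(s',r-d)$. Direct expansion gives, for $v,v'>0$,
$$\varphi(s',v)+\varphi(s',v')=(v-v')^2+2\varphi(s',\sqrt{vv'})\ge(v-v')^2.$$
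Taking $v=r-d$ and $v'=r'$, we conclude that $\varphi(s,r)+\varphi(s',r')\ge(r-r'-d)^2$. $\square$

PROOF OF INEQUALITY (11). This is Beckner's argument [2], included to confirm the constant in our setting. By continuity we may assume $p>1$. Choose $T$ with $e^{-4\bar\alpha T}=p-1$. Let $\mu_k$ be the nonzero eigenvalues of the negative generator of the projection chain, and let $g_k$ be the coefficients of $g$ in a corresponding orthonormal system of eigenfunctions. By (F1), $\mu_k\ge2\bar\alpha$. The function $(1-e^{-2T\mu})/\mu$ is decreasing in $\mu$, so (F2) gives
$$\|g\|_2^2-\|g\|_p^2\le\|g\|_2^2-\|H_Tg\|_2^2=\sum_k(1-e^{-2T\mu_k})g_k^2\le\frac{2-p}{2\bar\alpha}\sum_k\mu_kg_k^2.$$
The last sum is $\mathcal E_{\bar\pi}(g,g)$. $\square$

PROOF OF INEQUALITY (13). Put $v:=(s^2+s'^2)/2$ and $M:=M_q(r^2,r'^2)$. By (F3) for the symmetric two-state chain,
$$(s-s')^2\ge s^2\ln(s^2/v)+s'^2\ln(s'^2/v).$$
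Since $(1+\tau)q=\tau$ and $(1+\tau)(1-q)=1$, the left side of (13) minus $\tau(r^2+r'^2)$ is at least
$$(1+\tau)\Bigl[s^2\ln\frac{s^2}{v^{1-q}r^{2q}}+s'^2\ln\frac{s'^2}{v^{1-q}r'^{2q}}\Bigr]-2\tau v.$$
By the log-sum inequality the bracket is at least $2qv\ln(v/M)$. The whole expression is therefore at least $2\tau[v\ln(v/M)-v]\ge-2\tau M$. $\square$

**4. Examples.** The examples below establish the optimality claims made above. We write $\lambda^*$, $\alpha^*$ and $\rho^*$ for the best constants of the original chain.

4.1. *A path with four states.* Fix $0<\xi<1$ and $\mu,\gamma>0$. Take blocks $\Omega_i=\{x_i,y_i\}$ for $i=0,1$, with $\pi(x_i)=(1-\xi)/2$ and $\pi(y_i)=\xi/2$. The nonzero rates are
$$P(x_i,y_i)=\xi\mu,\qquad P(y_i,x_i)=(1-\xi)\mu,\qquad P(y_0,y_1)=P(y_1,y_0)=\gamma.$$
Then $\lambda_{\min}=\mu$, $\bar\lambda=2\xi\gamma$ and $\bar\alpha=\xi\gamma$. On functions that change sign when the blocks are exchanged, the negative generator acts as the matrix
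$$\begin{pmatrix}\xi\mu&-\xi\mu\\-(1-\xi)\mu&(1-\xi)\mu+2\gamma\end{pmatrix}.$$
Its trace is $2\gamma+\lambda_{\min}$ and its determinant is $\bar\lambda\lambda_{\min}$. Hence $\lambda^*\le R(\bar\lambda,\lambda_{\min};2\gamma)$, and Theorem 1 is attained whenever $\bar\lambda<2\gamma$. When $\bar\lambda=2\gamma$, it is attained by a product of two symmetric two-state chains, for which $\lambda^*=\min\{\bar\lambda,\lambda_{\min}\}$.

Now take $\xi=1-\delta$ with $\delta<1/2$. By (F3), $\alpha_{\min}=\mu(1-2\delta)/\ln((1-\delta)/\delta)$, which can be given any value by the choice of $\mu$. The indicator of $x_0$ has Dirichlet form $\delta(1-\delta)\mu/2$ and entropy $(\delta/2)\ln(2/\delta)$. Therefore
$$\frac{\alpha^*}{\alpha_{\min}}\le\frac{(1-\delta)\ln((1-\delta)/\delta)}{(1-2\delta)\ln(2/\delta)}=1-\frac{1+o(1)}{\log_2(1/\delta)}\qquad(\delta\to0).$$
This proves the optimality claim in Theorem 4.

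For $\delta=1/10$ the same inequality gives $\alpha^*<0.83\,\alpha_{\min}$. If also $\alpha_{\min}\le\gamma/20$, then (4) gives $R(\bar\alpha,\alpha_{\min};\gamma)>0.85\,\alpha_{\min}$. So the root alone is not a log-Sobolev constant for all two-block decompositions. On the other hand, product chains show that no general bound exceeds $\alpha_{\min}$. Theorem 2 is thus within a factor 2 of optimal when $4\bar\alpha>2\gamma+\alpha_{\min}$.

4.2. *Cycles with alternating rates.* Let $\Omega=\mathbb Z_{2m}$ with $m\ge4$. Give the edges $\{2i,2i+1\}$ rate $b$ and the edges $\{2i+1,2i+2\}$ rate $\gamma$, in both directions. Take $\Omega_i=\{2i,2i+1\}$. Then $\alpha_{\min}=b$, and the projection chain is the simple random walk on $\mathbb Z_m$ run at rate $\gamma$.

The simple random walk on $\mathbb Z_m$ has optimal log-Sobolev constant $\sin^2(\pi/m)$. This is due to Chen and Sheu [3] for even $m\ge4$ and to Frank and Ivanisvili [5] for all $m\ge4$. Thus $\bar\alpha=\gamma\sin^2(\pi/m)\le\gamma/2$, and Theorem 2 gives $\alpha^*\ge R(\bar\alpha,b;\gamma)$.

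For the reverse inequality, let $\omega:=\exp(2\pi\sqrt{-1}/m)$ and consider functions with $f(x+2)=\omega f(x)$. On these the negative generator has eigenvalues $b+\gamma\pm|b+\gamma\omega|$. Their sum is $2(\gamma+b)$ and their product is $4\bar\alpha b$, so the smaller one is $2R(\bar\alpha,b;\gamma)$. By (F1),
$$\alpha^*=\lambda^*/2=R(\bar\alpha,\alpha_{\min};\gamma).$$
Theorem 2 is therefore attained for every $b$, $\gamma$ and $m\ge4$.

These examples also show that Theorem 2 is asymptotically optimal for all small $\bar\alpha/\gamma$. Given $\bar\alpha\le\gamma/2$, take the largest $m\ge4$ with $a:=\gamma\sin^2(\pi/m)\ge\bar\alpha$. The corresponding cycle satisfies the hypotheses with constant $\bar\alpha$. The larger root of each quadratic is at least $\gamma$, so (4) gives
$$\frac{R(a,b;\gamma)}{R(\bar\alpha,b;\gamma)}\le\frac a{\bar\alpha}\Bigl(1+\frac a\gamma\Bigr)=1+O\bigl(\sqrt{\bar\alpha/\gamma}\bigr),$$
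uniformly in $b$.

When $b=\gamma=1/2$, the chain is the simple random walk on $\mathbb Z_{2m}$. Theorem 2 then turns the exact constant $\sin^2(\pi/m)$ for length $m$ into the exact constant $\sin^2(\pi/(2m))$ for length $2m$. Starting from $\mathbb Z_4$, which is a product of two-state chains, this yields the known constant for every length $N=2^k\ge4$ without using [3] or [5]. The same recursion with [8, Theorem 4] gives only order $N^{-\log_26}$ in place of $N^{-2}$. Yao [13] used a different doubling argument for the word-length form on the cycle.

4.3. *Failure for the modified log-Sobolev constant.* Let $0<\varepsilon<1/2$ and let $N\ge4$ be even. The block $\Omega_0=\mathbb Z_N$ has mass $\varepsilon$, spread uniformly, and each of its states jumps to each of its two neighbors at rate $N^2$. The block $\Omega_1$ is a single state $*$ of mass $1-\varepsilon$. Each state $x$ with $N/2\le x<N$ also jumps to $*$ at rate 1, and the reverse rate is $\varepsilon/(N(1-\varepsilon))$. Thus $\gamma=1$.

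The projection chain has two states and spectral gap at least $1/2$. For a two-state chain, $\mathcal E(u,\ln u)$ equals the gap times $\operatorname{Cov}(u,\ln u)$, and this covariance is at least the entropy of $u$ by Jensen's inequality. So $\bar\rho=1/2$ is a modified log-Sobolev constant for the projection chain. By [3], the restriction to $\Omega_0$ has log-Sobolev constant $2N^2\sin^2(\pi/N)\ge8$, so we may take $\rho_{\min}=1$.

Fix a smooth function $\psi\ge0$ supported in $(0,1/2)$ with $\int\psi^2=1$. Define
$$u(*):=1,\qquad u(x):=\bigl(1+\varepsilon^{-1/2}\psi(x/N)\bigr)^2\quad(0\le x<N).$$
The function $u$ does not change along any transition between blocks. Passing to Riemann integrals with $\varepsilon$ fixed, we find
$$\lim_{N\to\infty}\mathcal E_\pi(u,\ln u)=4\int\psi'^2,\qquad \lim_{N\to\infty}\mathcal L_\pi(\sqrt u)\ge\ln(1/\varepsilon)-O(1).$$
The second estimate holds because the limit of $\mathrm E_\pi u$ is bounded uniformly in $\varepsilon$, while the limit of $\mathrm E_\pi[u\ln u]$ is at least $\int\psi^2\ln(\psi^2/\varepsilon)$.

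Hence $\rho^*=O(1/\ln(1/\varepsilon))$ for large $N$, although $\bar\rho$, $\rho_{\min}$ and $\gamma$ stay fixed. No positive function of these three parameters bounds $\rho^*$ from below. By (F3), $\bar\alpha$ is of order $1/\ln(1/\varepsilon)$ here, so Corollary 5 gives the correct order.
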